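\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\E{\mathbb{E}}
\def\cb{\mathcal{B}}
\def\cu{\mathcal{U}}
\def\cx{\mathcal{X}}
\def\one{\mathbf{1}}
\def\wt{\widetilde}
\DeclareMathOperator{\rk}{rk}

\title{Optimal dependence on the prime in the structure of polynomials with restricted range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime, let $1 \le t \le d$ be integers, let $e = \lfloor d/(t+1) \rfloor$, and let $S \subset \F_p$ be non-empty. Suppose that a polynomial $P$ has degree $d$ and that no non-constant one-variable polynomial of degree at most $t$ has all its values in $P(S^n)$. We show that $P$ agrees on $S^n$ with a polynomial expression in $O_d(p/|S|)$ coordinates and $O_d(1)$ polynomials of degree at most $e$. The number of coordinates is optimal up to the implied constant. It follows that the degree-$e$ rank of $P$ on $S^n$ is $O_d((p/|S|)^{d-e})$. This answers Karam's question on polynomial bounds in $p$, and removes the hypothesis $d<p$ from his theorem. For $S = \F_p$ and $d<p$ we also lower the bound $\exp(2^{d(1+o(1))})$ of Moshkovitz and Woodruff to $\exp(d^{O(\log(t+1))})$.
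\end{abstract}

\tableofcontents

\section{Introduction and main results}

No bound in this paper depends on the number $n$ of variables. Implied constants depend only on the parameters shown as subscripts.

Green and Tao \cite{GT} proved that a polynomial $\F_p^n \to \F_p$ of degree $d<p$ which is far from equidistributed is a function of boundedly many polynomials of degree at most $d-1$. Gowers and Karam \cite{GK} extended this to variables restricted to a subset $S$ of $\F_p$. Karam \cite{K} then showed that an assumption on the range of the polynomial, in place of its distribution, lowers the degree $d-1$ considerably. We need two definitions to state his result.

\begin{definition}
Let $P: \F_p^n \to \F_p$ be a polynomial and let $S \subset \F_p$ be non-empty. For $e \ge 1$, the \emph{degree-$e$ rank} $\rk_{e,S} P$ is the least $r$ such that $P$ agrees on $S^n$ with a sum of $r$ polynomials of degree at most $\deg P$, each of which is a product of polynomials of degree at most $e$. For $e=0$ we require instead that each summand be a scalar multiple of a monomial.
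\end{definition}

\begin{definition}
Let $\F$ be a finite field. A subset of $\F^m$ is \emph{$t$-curve-free} if it does not contain $A(\F)$ for any non-constant map $A: \F \to \F^m$ given by polynomials of degree at most $t$.
\end{definition}

For instance, a subset of $\F_p$ is $1$-curve-free exactly when it is not all of $\F_p$. From now on we write
\[ e = \lfloor d/(t+1) \rfloor. \]

\begin{theorem}[\cite{K}, Theorem 1.9] \label{Karam}
Let $p$ be a prime, let $1 \le t \le d < p$, and let $S \subset \F_p$ be non-empty. If $P: \F_p^n \to \F_p$ has degree at most $d$ and $P(S^n)$ is $t$-curve-free, then $\rk_{e,S} P \le C(p,d,t)$.
\end{theorem}

For fixed $d \ge 3$ the proof in \cite{K} gives a bound that is worse than exponential in $p$. Karam asked whether a polynomial bound holds (\cite{K}, Question 5.2), and suggested that the hypothesis $d<p$ should be unnecessary. The strongest subsequent result that we know of is due to Moshkovitz and Woodruff. It concerns the full alphabet and keeps the hypothesis on the characteristic.

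\begin{theorem}[\cite{MW}] \label{MW}
Let $\F$ be a finite field of characteristic greater than $d$. If $P: \F^n \to \F^m$ is a polynomial map of degree at most $d$ with $t$-curve-free image, then $P$ is a function of at most $(2m)^{2^{d(1+o(1))}}$ polynomials of degree at most $e$.
\end{theorem}

Our main theorem applies to every prime, every degree and every alphabet. It says that the dependence on $p$ is carried entirely by a set of coordinates, whose size is at most linear in $p$.

\begin{theorem} \label{main}
For every $d \ge 1$ there is a constant $C_d$ with the following property. Let $p$ be any prime, let $1 \le t \le d$, and let $S \subset \F_p$ be non-empty. Let $P: \F_p^n \to \F_p$ be a polynomial of degree at most $d$ such that $P(S^n)$ is $t$-curve-free. Then
\[ P = F\big((x_l)_{l \in J}, Q_1, \dots, Q_k\big) \quad \text{on } S^n, \]
where
\begin{enumerate}
\item $J \subset [n]$ has size at most $C_d \, p/|S|$;
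\item $k \le C_d$, and $Q_1, \dots, Q_k$ are non-constant polynomials of degree at most $e$;
\item $F$ is a polynomial of weighted degree at most $d$, each argument being weighted by its degree.
\end{enumerate}
In particular, if $t=d$ then $P$ is determined on $S^n$ by at most $C_d\,p/|S|$ coordinates.
\end{theorem}

\begin{corollary} \label{rank}
Let $p$ be any prime, let $1 \le t \le d$, and let $S \subset \F_p$ be non-empty. If $P$ has degree $d$ and $P(S^n)$ is $t$-curve-free, then
\[ \rk_{e,S} P = O_d\big((p/|S|)^{d-e}\big). \]
\end{corollary}

\begin{proof}
Expand $F$ as a sum of $O_d(1)$ monomials in $Q_1, \dots, Q_k$ whose coefficients are polynomials in the coordinates from $J$. The terms of each coefficient can be sorted into at most $(|J|+1)^{d-e}$ groups, each of which is a monomial of degree at most $d-e$ times a polynomial of degree at most $e$.
\end{proof}

Already for $d=t=2$, Theorem \ref{main} replaces the $O(p^{15})$ coordinates of \cite{K}, Proposition 1.11(2), by $O(p/|S|)$. The next two examples show that the theorem has the right order of magnitude. In both we take $S = \{0, 1, \dots, s-1\}$ with $s \ge 2$, we put $r = \lfloor p/(2ds) \rfloor$, and we assume $r \ge d$. A non-constant polynomial of degree at most $d$ takes at least $p/d$ values, so every smaller set is $d$-curve-free.

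\begin{example} \label{first example}
Let $s=2$, $d \ge 2$ and $P = \sum_{i=1}^r x_{i,1} \cdots x_{i,d}$. For every $t \le d$ the range of $P$ is $t$-curve-free, and every representation satisfying item 3 of Theorem \ref{main} with $\deg Q_i \le e$ has $|J|+k \ge 2^{-d} r$.
\end{example}

Indeed, $P$ takes $r+1 < p/d$ values. The degree-$d$ part of the representation is a sum of $|J|+k$ products of two forms of positive degree, and its squarefree monomials have the same coefficients as in $P$. Keep only the monomials $x_{i_1,1} \cdots x_{i_d,d}$. This shows that the diagonal tensor of size $r$ has partition rank at most $2^d(|J|+k)$, whereas that partition rank equals $r$ by \cite{Naslund}. The same argument gives $\rk_{e,S} P \ge 2^{-d}r$.

\begin{example} \label{second example}
Let $P = (x_1 + \dots + x_r)^d$. Then $P(S^r)$ is $d$-curve-free, $P$ depends on all $r$ coordinates, and $\rk_{0,S} P \ge \binom{r}{d}$.
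\end{example}

Here $P$ takes at most $rs < p/d$ values, and any polynomial of degree at most $d$ that agrees with $P$ on $S^r$ contains every squarefree monomial of degree $d$, with coefficient $d! \neq 0$.

Thus on $\{0,1\}^n$ the linear growth in Theorem \ref{main} is necessary for all $d$ and $t$. The exponent in Corollary \ref{rank} is optimal when $t=d$ and when $d=2$, and for fixed $d$ the best constant in Theorem \ref{Karam} that is valid for all $t$ has order exactly $p^d$. We do not determine the optimal exponent in Corollary \ref{rank} for the other pairs $(d,t)$.

The constant $C_d$ comes from a regularity argument and is very large. In the setting of Theorem \ref{MW}, a separate argument improves the dependence on the degree as well.

\begin{theorem} \label{full}
Let $1 \le t < d$ and let $\F$ be a finite field of characteristic greater than $d$. If $P: \F^n \to \F^m$ is a polynomial map of degree at most $d$ with $t$-curve-free image, then the components of $P$ lie in an algebra generated by at most
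\[ (2m)^{d^{O(\log(t+1))}} \]
forms of degree at most $e$.
\end{theorem}

The exponent $2^{d(1+o(1))}$ of Theorem \ref{MW} therefore becomes quasi-polynomial in $d$, and polynomial for each fixed $t$. For $\F = \F_p$ and $m=1$, expanding into monomials in these forms gives $\rk_{e,\F_p} P \le \exp(d^{O(\log(t+1))})$.

The proof of Theorem \ref{main} shares its outline with that of \cite{K}. One writes $P$ in terms of polynomials whose values can be prescribed freely, and observes that any of them with degree greater than $e$ would trace out a curve in the range. In \cite{K} and \cite{MW} this freedom comes from equidistribution, and ultimately from the comparison of partition rank with analytic rank, for which see \cite{MZ} and \cite{CY}. Equidistribution is not available at the scale that we need. The sum $x_1 + \dots + x_n$ is surjective on $\{0,1\}^n$ once $n \ge p-1$, but is far from equidistributed until $n$ has order $p^2$.

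We prove instead that a product $X_1^{p-1} \cdots X_k^{p-1}$ has a non-zero leading part modulo the powers $x_l^{|S|}$. The main point is that the vanishing of this leading part, a relation of degree about $p$, forces a relation of \emph{bounded} degree outside $O(p/|S|)$ coordinates. To pass from a relation to a decomposition we differentiate a minimal relation. That device is due to Draisma \cite{Draisma} and was developed for ranks in \cite{BDE}, \cite{DK} and \cite{BDLZ}. Derivations play a similar role in the approach of Erman, Sam and Snowden \cite{ESS} to the principle of Ananyan and Hochster \cite{AH} that forms of high rank behave like independent variables.

Section \ref{criterion section} contains the surjectivity criterion, and Section \ref{main section} derives Theorem \ref{main} from it. Section \ref{full section}, which can be read on its own, proves Theorem \ref{full}. Section \ref{questions} lists what remains open.

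\section{A criterion for the joint surjectivity of polynomials} \label{criterion section}

Theorem \ref{main} is trivial for $|S|=1$, so in this section and the next we assume that $s = |S| \ge 2$. A polynomial is \emph{reduced} if it has degree less than $s$ in each variable. Division by the polynomials $\prod_{a \in S}(x_l-a)$ replaces each non-reduced monomial by a combination of its proper divisors, and does not change values on $S^n$. We work in the algebra
\[ \cb = \F_p[x_1, \dots, x_n]/(x_1^s, \dots, x_n^s), \]
which has the reduced monomials as a basis. We use two standard facts about a polynomial $H$ of degree at most $r$.

\begin{enumerate}
\item[(N1)] If the degree-$r$ part of $H$ is non-zero in $\cb$, then $H$ is not identically zero on $S^n$.
\item[(N2)] If $H$ is not identically zero on $S^n$, then it is non-zero on a proportion at least $2^{-r}$ of $S^n$.
\end{enumerate}

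The first is the combinatorial Nullstellensatz \cite{Alon}. For the second, reduce $H$, let $\beta<s$ be its degree in $x_n$, apply induction to the coefficient of $x_n^\beta$, and use $1-\beta/s \ge 1/(\beta+1) \ge 2^{-\beta}$.

Given $J \subset [n]$, we call the coordinates in $J$ \emph{inner} and the others \emph{outer}. We write $\cb_J$ for the subalgebra of $\cb$ generated by the inner variables. A monomial has \emph{bidegree} $(b,c)$ if it has degree $b$ in the outer variables and total degree $c$. An element of $\cb$ is \emph{$R$-decomposable} if it is a sum of at most $R$ products $UU'$, where $U,U' \in \cb$ have no constant term.

\begin{definition}
A \emph{system} consists of a set $J \subset [n]$ and polynomials $X_1, \dots, X_k$, where each $X_i$ is assigned a \emph{type} $(b_i,c_i)$ with $1 \le b_i \le c_i \le d$, and has outer degree at most $b_i$ and total degree at most $c_i$. The \emph{leading part} $\wt X_i$ is the image in $\cb$ of the part of $X_i$ of bidegree $(b_i,c_i)$.

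The system is \emph{$R$-regular} if no non-trivial linear combination of leading parts of a common type becomes $R$-decomposable when at most $Rp/s$ outer variables are set to zero.
\end{definition}

This section is devoted to the following criterion. It is essential that $R$ does not depend on $p$.

\begin{proposition} \label{criterion}
For all $k,d \ge 1$ there exists $R = R(k,d)$ such that the following holds for every prime $p$. Let $(J; X_1, \dots, X_k)$ be an $R$-regular system, and let $G$ be a non-zero reduced polynomial of degree at most $d$ in the inner variables. Then there exists $y \in S^J$ such that $G(y) \neq 0$ and
\[ (X_1, \dots, X_k)\big(\{y\} \times S^{J^c}\big) = \F_p^k. \]
\end{proposition}

We write $\wt G \in \cb_J$ for the top-degree part of $G$, which is non-zero.

We shall repeatedly extract coefficients. Fix a reduced monomial $x^\alpha$ with support $I$. For $\beta \le \alpha$, let $[x^\beta]U$ be the coefficient of $x^\beta$ when $U \in \cb$ is viewed as a polynomial in the variables $x_I$, with coefficients involving the other variables. Then $[x^0]U = U|_{x_I=0}$ and
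\begin{equation} \label{product rule}
[x^\alpha](UU') = \sum_{\beta \le \alpha} [x^\beta]U \cdot [x^{\alpha-\beta}]U'.
\end{equation}

The first lemma allows us to contradict regularity by using linear combinations with coefficients in $\cb_J$.

\begin{lemma} \label{extraction}
Let $(J; X_1, \dots, X_k)$ be a system and let $D \subset J^c$. Let $E_1, \dots, E_k \in \cb_J$ have degree at most $r$ and not all be zero. Suppose that $\sum_i E_i \wt X_i|_{x_D=0}$ is a sum of at most $r$ products of two elements of the ideal generated by the outer variables. Then some non-trivial linear combination of elements $\wt X_i|_{x_D=0}$ of a common type is $O_{k,d,r}(1)$-decomposable.
\end{lemma}

\begin{proof}
Write $W_i = \wt X_i|_{x_D=0}$. Let $x^\alpha$ have least degree among all monomials occurring in the $E_i$, let $I \subset J$ be its support, and let $\lambda_i \in \F_p$ be its coefficient in $E_i$. The constant term of $[x^\beta]E_i$ is $\lambda_i$ for $\beta = \alpha$, and is zero for every other $\beta \le \alpha$. The operators $[x^\beta]$ preserve the ideal generated by the outer variables, which contains the $W_i$. Applying $[x^\alpha]$ to the assumed identity and using \eqref{product rule}, we find that $\sum_i \lambda_i W_i|_{x_I=0}$ is $2^r(k+r)$-decomposable.

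The difference between this element and $\sum_i \lambda_i W_i$ has the form $\sum_{l \in I} x_l U_l$, with each $U_l$ in the same ideal, so it is $r$-decomposable. Finally, take the component of bidegree $(b_i,c_i)$ for some $i$ with $\lambda_i \neq 0$. This multiplies the number of products by at most $(d+1)^2$.
\end{proof}

The next two lemmas concern variables whose squares vanish. Let $\K$ be the algebraic closure of $\F_p$, and for a finite set $\Omega$ put
\[ \Lambda(\Omega) = \K[z_v : v \in \Omega]/(z_v^2 : v \in \Omega), \qquad z^I = \prod_{v \in I} z_v. \]

\begin{lemma} \label{annihilator}
Let $E \in \Lambda(\Omega)$ be homogeneous and contain the monomial $z^I$. If $\delta_0, \dots, \delta_{|I|} \in \Lambda(\Omega)$ satisfy $\delta_j E = 0$ for all $j$, then $(\delta_0 \cdots \delta_{|I|})|_{z_I=0} = 0$.
\end{lemma}

\begin{proof}
Extract coefficients with respect to the variables $z_I$. Let $\mathfrak a$ be the ideal generated by the $\delta_j|_{z_I=0}$. We claim that $\mathfrak a^{|I'|+1} \cdot [z^{I'}]E = 0$ for every $I' \subset I$. Since $[z^{I'}](\delta_j E) = 0$, the element $\delta_j|_{z_I=0} \cdot [z^{I'}]E$ lies in the ideal generated by the $[z^{I''}]E$ with $I'' \subsetneq I'$. The claim follows by induction on $|I'|$. Now take $I'=I$, and note that $[z^I]E$ is a non-zero scalar.
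\end{proof}

To a homogeneous element $Y = \sum_I Y_I z^I$ of degree $b$ we attach the symmetric multilinear form
\[ Y[h_1, \dots, h_b] = \sum_{v_1, \dots, v_b \text{ distinct}} Y_{\{v_1, \dots, v_b\}} \, h_1(v_1) \cdots h_b(v_b) \]
on $\K^\Omega$. A \emph{$w$-frame} is a tuple $h = (h_1, \dots, h_w)$ of vectors of $\K^\Omega$ with pairwise disjoint supports. Its \emph{support} is the union of these supports. Given degrees $b_1, \dots, b_k$, we introduce variables $\tau_{i,\sigma}$, where $i \in [k]$ and $\sigma \subset [w]$ has size $b_i$. If $Y_1, \dots, Y_k$ are homogeneous with these degrees and $\Phi$ is a polynomial in the $\tau_{i,\sigma}$, then $\Phi(Y[h])$ denotes the value of $\Phi$ at $\tau_{i,\sigma} = Y_i[(h_u)_{u \in \sigma}]$.

The following lemma is the source of the linear dependence on $p$.

\begin{lemma} \label{witness}
For every list of positive integers $b_1, \dots, b_k$ there exist integers $w \ge 0$ and $T \ge 1$, and an integer polynomial $\Phi$ in the $\tau_{i,\sigma}$ which is non-zero modulo every prime, such that the following holds for every prime $p$. Let $Y_1, \dots, Y_k \in \Lambda(\Omega)$ be homogeneous of degrees $b_1, \dots, b_k$. If $\Phi(Y[h]) \neq 0$ for each $h$ in a family of $Tp$ $w$-frames with pairwise disjoint supports, then
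\[ Y_1^{p-1} \cdots Y_k^{p-1} \neq 0. \]
\end{lemma}

\begin{proof}
We use induction on $b = \max b_i$. We start from the empty list, for which we take $w=0$, $T=1$ and $\Phi=1$.

For a non-empty list put $\gamma = kb$ and $\mathcal L = \{i : b_i = 1\}$. Form a new list with one entry $b_i-1$ for each pair $(i,u)$ with $i \notin \mathcal L$ and $u \in [\gamma k]$, and let $w'$, $T'$, $\Phi'$ be given by induction. Put $w = \gamma k + w'$ and $T = T' + \gamma$. Let $\Phi_1$ be obtained from $\Phi'$ by renaming each variable $\tau_{(i,u),\sigma}$ as $\tau_{i, \{u\} \cup (\gamma k + \sigma)}$, and define
\[ \Phi = \Phi_1 \cdot \prod_{j=0}^{\gamma-1} \det \big(\tau_{i,\{jk+i'\}}\big)_{i,i' \in \mathcal L}. \]
The renaming is injective, so $\Phi$ is non-zero modulo every prime. Every set $\sigma$ that occurs in $\Phi$ has exactly one element in $[\gamma k]$.

Suppose that the frames exist but $\prod_i Y_i^{p-1} = 0$. Choose a minimal $a \in \{0, \dots, p-1\}^k$ with $Y^a = \prod_i Y_i^{a_i} = 0$. Put $E_i = a_i Y^{a - \one_i}$, where $\one_i$ is the $i$th unit vector and $E_i = 0$ if $a_i=0$. Fix $i_0$ with $a_{i_0} > 0$. Then $E_{i_0} \neq 0$, so it contains a monomial $z^I$, and $|I| < \gamma(p-1)$. Discard the frames whose supports meet $I$. At least $T'p$ frames remain. Let $\Omega_0$ be the union of the supports of the first $\gamma k$ vectors of all the remaining frames.

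We choose $g_1, \dots, g_{\gamma k} \in \K^{\Omega_0}$ such that
\begin{equation} \label{generic}
\Phi\big(Y[g_1, \dots, g_{\gamma k}, h_{\gamma k+1}, \dots, h_w]\big) \neq 0 \quad \text{for every remaining frame } h.
\end{equation}
For each $h$ the left-hand side is a non-zero polynomial in the $g_u$, as we see by taking $g_u = h_u$. Since $\K$ is infinite, a common choice exists.

Write $\overline Y = Y|_{z_{\Omega_0}=0}$ and $\partial_u Y = \sum_{v \in \Omega_0} g_u(v) [z_v]Y$, where coefficients are extracted with respect to $z_{\Omega_0}$. Then $\partial_u(YY') = \overline Y \, \partial_u Y' + \overline{Y'} \, \partial_u Y$. Applying $\partial_u$ to $Y^a=0$ gives
\[ \sum_{i=1}^k \overline{E_i} \, \partial_u Y_i = 0 \qquad (u \in [\gamma k]). \]
By Cramer's rule, each of the determinants
\[ \delta_j = \det \big(\partial_{jk+i'} Y_i\big)_{i,i' \in [k]} \qquad (0 \le j < \gamma) \]
annihilates $\overline{E_{i_0}}$. This element still contains $z^I$, because $I \cap \Omega_0 = \emptyset$. As $\gamma(p-1) > |I|$, Lemma \ref{annihilator} gives
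\begin{equation} \label{determinants vanish}
\prod_{j=0}^{\gamma-1} \delta_j^{p-1} \Big|_{z_I=0} = 0.
\end{equation}

Now put $Y'_{i,u} = (\partial_u Y_i)|_{z_I=0}$ for $i \notin \mathcal L$. On vectors supported outside $\Omega_0 \cup I$, the multilinear form of $Y'_{i,u}$ is $Y_i[g_u, \cdot, \dots, \cdot]$. By \eqref{generic}, the last $w'$ vectors of the remaining frames therefore satisfy the inductive hypothesis for the $Y'_{i,u}$. Hence $\prod_{i,u} (Y'_{i,u})^{p-1} \neq 0$. It follows that no non-zero polynomial of degree at most $p-1$ in each variable vanishes at $(Y'_{i,u})$. Indeed, $(Y'_{i,u})^p = 0$, so multiplying such a relation by the monomial complementary to one of its monomials of least degree would give $\prod_{i,u} (Y'_{i,u})^{p-1} = 0$.

For $i \in \mathcal L$ the entries $\partial_u Y_i = Y_i[g_u]$ are scalars. So $\delta_j|_{z_I=0}$ is a polynomial in the $Y'_{i,u}$ with $jk < u \le (j+1)k$, of degree at most one in each. Its coefficient of $\prod_{i \notin \mathcal L} Y'_{i,jk+i}$ is $\det(Y_i[g_{jk+i'}])_{i,i' \in \mathcal L}$, which is non-zero by \eqref{generic}. Different values of $j$ involve different variables. Thus \eqref{determinants vanish} is a non-trivial relation of degree at most $p-1$ in each $Y'_{i,u}$, a contradiction.
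\end{proof}

To apply this to a system, put $\Omega = J^c \times [s-1]$. We call $\{l\} \times [s-1]$ the \emph{fibre} over $l$. The substitution $x_l \mapsto \sum_{j=1}^{s-1} z_{l,j}$ for $l \in J^c$ defines a homomorphism of $\cb_J$-algebras
\[ \iota: \cb \to \cb_J[z_v : v \in \Omega]/(z_v^2 : v \in \Omega). \]
It sends a reduced outer monomial $x^\beta$ to $\prod_l \beta_l!$ times the sum of those $z^I$ for which $I$ has $\beta_l$ points over each $l$. Since $\beta_l < s \le p$, the map $\iota$ is injective, and its image consists of all the elements that are invariant under permutations within the fibres.

Put $\wt Y_i = \iota(\wt X_i)$. It has degree $b_i$ in the $z_v$, and on vectors over $\F_p$ its multilinear form takes values in $\cb_J$. A frame \emph{avoids} a set $D \subset J^c$ if its support has no point over $D$. The next lemma supplies the frames.

\begin{lemma} \label{frames}
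For all $k,d,w,\ell \ge 1$ there exists $R_0$ such that the following holds whenever $p > \max(d,\ell)$. Let $(J; X_1, \dots, X_k)$ be a system, let $G$ be as in Proposition \ref{criterion}, let $D \subset J^c$, and let $\Psi$ be a non-zero polynomial over $\F_p$ of degree at most $\ell$ in the $\tau_{i,\sigma}$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item Some $w$-frame $h$ over $\F_p$ avoids $D$, has support of size at most $d\ell$, and satisfies $\wt G \, \Psi(\wt Y[h]) \neq 0$.
\item For some $D' \subset J^c$ of size at most $|D|+d\ell$, a non-trivial linear combination of elements $\wt X_i|_{x_{D'}=0}$ of a common type is $R_0$-decomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
All frames in this proof are over $\F_p$ and avoid $D$. Say that a polynomial $\Theta$ of degree at most $\ell$ is an \emph{identity} if $\wt G \, \Theta(\wt Y[h]) = 0$ for every frame $h$. If $\Theta$ is not an identity, then a frame with support of size at most $d\ell$ shows this. To see why, take any frame that shows it, and regard its non-zero entries as variables. We obtain a non-zero polynomial with coefficients in $\cb_J$, of total degree at most $d\ell$ and of degree at most $\ell<p$ in each variable. It stays non-zero when the variables outside one of its monomials are set to zero, and it is then non-zero at some point over $\F_p$.

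Suppose that (i) fails, so that $\Psi$ is an identity. Let $\Theta$ be a non-zero identity of least degree. It is not constant, since $\wt G \neq 0$. Among the variables occurring in $\Theta$, choose $\tau_{i_0,\sigma}$ with $b = |\sigma|$ largest. For convenience, relabel so that $\sigma = [b]$. As $p > \ell$, the derivative $\partial \Theta/\partial \tau_{i_0,\sigma}$ is non-zero, and by minimality it is not an identity. So there is a frame $h$, with support of size at most $d\ell$, for which the elements
\[ E_i = \wt G \, \frac{\partial \Theta}{\partial \tau_{i,\sigma}}(\wt Y[h]) \in \cb_J \qquad (b_i = b) \]
are not all zero. They have degree at most $d+d\ell$. Let $D'$ consist of $D$ and the coordinates below the support of $h$, and let $\Omega'$ be the set of points of $\Omega$ that are not over $D'$.

Take distinct $v_1, \dots, v_b \in \Omega'$, and replace $h_u$ by $h_u + \epsilon_u \one_{v_u}$ for each $u \in [b]$. The result is a frame for all $\epsilon \in \F_p^b$. The value of $\wt G\, \Theta$ at this frame has degree less than $p$ in each $\epsilon_u$, so its coefficient of $\epsilon_1 \cdots \epsilon_b$ is zero.

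That coefficient is a sum of $O_{k,d,w,\ell}(1)$ terms, one for each way of distributing $\one_{v_1}, \dots, \one_{v_b}$ among the factors of a monomial of $\Theta$. A factor $\tau_{i,\rho}$ can receive all of them only if $\rho \supset \sigma$, and then $\rho = \sigma$ by the choice of $b$. The terms of this kind add up to
\[ \sum_{i: b_i = b} E_i \, \wt Y_i[\one_{v_1}, \dots, \one_{v_b}]. \]
Every other term has the form
\[ C \prod_{j=1}^{r} \wt Y_{i_j}\big[(\one_{v_u})_{u \in \kappa_j}, (h_u)_{u \in \rho_j \setminus \kappa_j}\big], \]
where $\kappa_1, \dots, \kappa_r$ partition $[b]$ into $r \ge 2$ non-empty sets and $C \in \cb_J$. None of the data $C, i_j, \kappa_j, \rho_j$ depends on $v_1, \dots, v_b$.

Multiply the resulting equation by $z_{v_1} \cdots z_{v_b}$. It then holds for all $(v_1, \dots, v_b) \in (\Omega')^b$, distinct or not, and we sum over these tuples. The terms of the first kind give
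\[ b! \; \iota\Big(\sum_{i: b_i=b} E_i \wt X_i|_{x_{D'}=0}\Big). \]
Each other term gives a product $C Z_1 \cdots Z_r$, where $Z_j$ is homogeneous of degree $|\kappa_j| \ge 1$ in the variables $z_{\Omega'}$. Since $h$ is supported over $D'$, each $Z_j$ is invariant under permutations within the fibres, and so lies in the image of $\iota$. As $\iota$ is injective and $b! \neq 0$ in $\F_p$, Lemma \ref{extraction} applies and gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
For $y \in S^J$, let $X_i^y \in \cb$ be obtained from the part of $X_i$ of outer degree $b_i$ by substituting $y$ for the inner variables. It suffices to find $y$ with
\begin{equation} \label{goal}
G(y) \prod_{i=1}^k (X_i^y)^{p-1} \neq 0 \quad \text{in } \cb.
\end{equation}
Indeed, for each $\xi \in \F_p^k$, (N1) then shows that $\prod_i \big(1 - (X_i(y,\cdot) - \xi_i)^{p-1}\big)$ is non-zero somewhere on $S^{J^c}$.

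The coefficient of a reduced outer monomial in $X_i^y$ is a polynomial in $y$ of degree at most $c_i-b_i$. Its part of that degree, taken in $\cb_J$, is the corresponding coefficient of $\wt X_i$.

Let $w$, $T$, $\Phi$ be given by Lemma \ref{witness} for $b_1, \dots, b_k$, and let $\ell = \max(1,\deg \Phi)$. There are finitely many such lists for given $k$ and $d$, so $w$, $T$ and $\ell$ are $O_{k,d}(1)$.

\medskip
\textbf{Case 1: $p > \max(d,\ell)$.} Give $\tau_{i,\sigma}$ the weight $c_i-b_i$, and let $\Psi$ be the part of greatest weight of $\Phi$ modulo $p$. Put $\omega = d\ell$ and assume $R \ge \max(R_0,\omega)$. We apply Lemma \ref{frames} repeatedly, each time taking $D$ to be the set of coordinates below the frames already found. Regularity excludes (ii) as long as $|D| + \omega \le Rp/s$. We thus obtain
\[ \nu = \Big\lfloor \frac{Rp}{s\omega} \Big\rfloor \ge \frac{Rp}{2s\omega} \]
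frames $h$ with $\wt G \, \Psi(\wt Y[h]) \neq 0$. Their supports have size at most $\omega$ and lie over pairwise disjoint sets of coordinates.

Put $Y_i^y = \iota(X_i^y) \in \Lambda(\Omega)$. For each of our frames, $G(y) \Phi(Y^y[h])$ is a polynomial in $y$ of degree at most $d+\omega$, whose top-degree part has the non-zero image $\wt G \, \Psi(\wt Y[h])$ in $\cb_J$. By (N1), (N2) and averaging, there is a single $y \in S^J$ such that $G(y) \Phi(Y^y[h]) \neq 0$ for at least $2^{-d-\omega}\nu$ of the frames.

A frame uses at most $\omega$ points of each fibre, and permuting points within the fibres does not change $\Phi(Y^y[h])$. So each of these frames has at least
\[ \max\big(1, \lfloor (s-1)/\omega \rfloor\big) \ge \frac{s}{2\omega} \]
permuted copies with pairwise disjoint supports. In total we obtain at least $2^{-d-\omega-2} \omega^{-2} Rp$ frames with pairwise disjoint supports. This exceeds $Tp$ if $R$ is large enough in terms of $k$ and $d$. Lemma \ref{witness} then gives $\prod_i (Y_i^y)^{p-1} \neq 0$, and \eqref{goal} follows.

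\medskip
\textbf{Case 2: $p \le \max(d,\ell)$.} It is enough to prove that $\wt G \prod_i \wt X_i^{p-1} \neq 0$, since \eqref{goal} then follows by applying (N1) to the coefficient of a suitable outer monomial. Suppose otherwise, and choose a minimal $a \in \{0, \dots, p-1\}^k$ with $\wt G \wt X^a = 0$. Then $a \neq 0$. Let $b$ be the largest $b_i$ with $a_i>0$, attained at $i_0$. Let $x^\alpha$ be an outer monomial whose coefficient in $\wt G \wt X^{a-\one_{i_0}}$ is a non-zero element of $\cb_J$, and let $D$ be its support. We have $|\alpha| = \sum_i a_ib_i - b = O_{k,d}(1)$.

Apply $[x^\alpha]$ to $\wt G \wt X^a = 0$, and expand over all the factors by \eqref{product rule}. We obtain $O_{k,d}(1)$ terms, each of outer degree $b$. If only one factor of a term has positive outer degree, then that factor is $\wt X_i|_{x_D=0}$ for some $i$ with $b_i=b$. The terms of this kind add up to
\[ \sum_{i: \, b_i=b, \ a_i>0} E_i \, \wt X_i|_{x_D=0}, \qquad E_i = a_i \, [x^\alpha]\big(\wt G \wt X^{a-\one_i}\big) \in \cb_J. \]
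Here $E_{i_0} \neq 0$, and the $E_i$ have degree $O_{k,d}(1)$. Every other term has at least two factors of positive outer degree. Since $|D| = O_{k,d}(1)$ and $p/s \ge 1$, Lemma \ref{extraction} contradicts $R$-regularity once $R$ is large enough in terms of $k$ and $d$.
\end{proof}

\section{Deduction of the main theorem} \label{main section}

We say that a system $(J; X_1, \dots, X_k)$ \emph{represents} $P$ if
\[ P = F(x_J, X_1, \dots, X_k) \quad \text{on } S^n \]
for some polynomial $F(x_J,u_1, \dots, u_k)$ of weighted degree at most $d$, where the inner variables have weight $1$ and $u_i$ has weight $c_i$. The following lemma adapts the usual regularisation procedure, as found in \cite{GT} and \cite{K}. The inner coordinates are not counted among the $X_i$, so they have no effect on the regularity that we demand.

\begin{lemma} \label{regularisation}
Every polynomial $P$ of degree at most $d$ is represented by an $R(k,d)$-regular system $(J; X_1, \dots, X_k)$ with $k = O_d(1)$ and $|J| = O_d(p/s)$. Here a system with $k=0$ counts as regular.
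\end{lemma}

\begin{proof}
Order the types $(b,c)$ first by $c$ and then by $b$. Begin with $J = \emptyset$ and with $X_1=P$ of type $(d,d)$.

Suppose that the current system represents $P$ and is not $R$-regular, where $R = R(k,d)$. Then there are a non-trivial combination $X = \sum \lambda_i X_i$ of members of some type $(b,c)$, and a set $D$ of at most $Rp/s$ outer coordinates, such that
\[ \sum_i \lambda_i \wt X_i|_{x_D=0} = \sum_j U_j U_j' \quad \text{in } \cb. \]
By allowing $(d+1)^2R$ summands, we may take $U_j$ and $U_j'$ to be bihomogeneous polynomials of positive degree that do not involve $x_D$, with bidegrees adding up to $(b,c)$.

Add $D$ to $J$. All the types remain valid, and each leading part $\wt X_i$ becomes $\wt X_i|_{x_D=0}$. The reduction of $X - \sum_j U_jU_j'$ now has outer degree at most $b$, total degree at most $c$, and no monomial of bidegree $(b,c)$. It is therefore a sum of at most $(d+1)^2$ bihomogeneous polynomials $W_j$ whose bidegrees precede $(b,c)$.

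Choose $i$ with $\lambda_i \neq 0$, and eliminate $X_i$ by means of the equation $X = \sum_j U_jU_j' + \sum_j W_j$, which holds on $S^n$. Those $U_j$, $U'_j$, $W_j$ that have positive outer degree join the system, with their bidegrees as types. The others are polynomials in the inner variables and are absorbed into $F$. The expression substituted for $X_i$ has weighted degree at most $c$, so the new system represents $P$.

Record the number of members of each type. A step lowers one of these numbers by one, leaves those of later types unchanged, and raises those of earlier types by at most $O_{k,d}(1)$. The sequences of records obeying these rules form a finitely branching tree that depends only on $d$. The tree has no infinite branch, because the records decrease in a well-ordering, so it is finite by K\H{o}nig's lemma. Hence the number of steps and all the values of $k$ are $O_d(1)$. Each step adds $O_d(p/s)$ coordinates to $J$.
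\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the system and the polynomial $F$ given by Lemma \ref{regularisation}. We may assume that $F$ is reduced in the inner variables and has degree less than $p$ in each $u_i$. These reductions preserve the values of $F$ on $S^J \times \F_p^k$ and do not raise its weighted degree. It remains to show that $F$ involves no variable $u_i$ with $c_i > e$.

Suppose that it does. View $F$ as a polynomial in $u_1, \dots, u_k$, and let $G(x_J) \neq 0$ be the coefficient of a monomial involving $u_i$. Let $y$ be given by Proposition \ref{criterion}. Then $P(S^n)$ contains $F(\{y\} \times \F_p^k)$. Since $G(y) \neq 0$, the polynomial $F(y,\cdot)$ involves $u_i$. Its individual degrees are less than $p$, so it also depends on $u_i$ as a function on $\F_p^k$.

Fix the other variables so as to obtain a non-constant function $A$ of $u_i$. Then $A(\F_p) \subset P(S^n)$ and
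\[ \deg A \le \frac{d}{c_i} \le \frac{d}{e+1} < t+1. \]
This is impossible, because $P(S^n)$ is $t$-curve-free.
\end{proof}

\section{More precise bounds for the full alphabet} \label{full section}

We now prove Theorem \ref{full}. The argument of \cite{MW} lowers the degree of the generators by one at each step, at a polynomial cost in their number. We shall halve the degree at a polynomial cost.

Let $\F$ have size $q$ and characteristic greater than $d \ge 2$, and let $\chi$ be a non-trivial additive character of $\F$. For a subspace $L$ of $\F^n$, let $\overline L$ be its span over the algebraic closure $\overline \F$. For a form $X$ of degree $j \le d$, we now write $X[v_1, \dots, v_j]$ for the symmetric multilinear form with $X[x, \dots, x] = X(x)$. The \emph{$L$-derivatives} of $X$ are the forms
\[ x \mapsto X[x, \dots, x, l_1, \dots, l_a] \qquad (0 \le a < j, \quad l_1, \dots, l_a \in L). \]
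Such a derivative is \emph{proper} if $a \ge 1$. All of them are linear combinations of the at most $(\dim L+1)^d$ derivatives in which the $l_i$ belong to a fixed basis of $L$.

\begin{definition}
Let $X_1, \dots, X_k$ be forms of the same degree $j$, with $2 \le j \le d$, and let $M \ge 1$. For vectors $h_{a,u} \in \overline L$, where $a \in [j-1]$ and $u \in [M]$, consider the $kM^{j-1}$ linear forms
\begin{equation} \label{rows}
X_i[h_{1,u_1}, \dots, h_{j-1,u_{j-1}}, \cdot\,] \qquad (i \in [k], \quad u_1, \dots, u_{j-1} \in [M])
\end{equation}
on $\overline L$. Let $\rho(L)$ be the largest dimension of their span, over all choices of the vectors. The family is \emph{$M$-full on $L$} if $\rho(L) = kM^{j-1}$.
\end{definition}

Enlarging $L$ cannot decrease $\rho(L)$. The next two lemmas treat full and non-full families in turn. The first is a standard exponential sum estimate in the style of Schmidt \cite{Schmidt}.

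\begin{lemma} \label{bias}
Let $X_1, \dots, X_k$ have degree $j$ and be $M$-full on $L$. If $f$ is a non-trivial linear combination of them and $g$ has degree less than $j$, then
\[ |\E_{x \in L} \, \chi(f(x)+g(x))| < q^{-M/8^d}. \]
\end{lemma}

\begin{proof}
Let $W \subset \overline L^{\,j-1}$ be the variety of tuples $(v_1, \dots, v_{j-1})$ such that $f[v_1, \dots, v_{j-1}, \cdot\,]$ vanishes on $\overline L$. By $j-1$ applications of the Cauchy--Schwarz inequality, the $2^{j-1}$th power of the left-hand side is at most the proportion of points of $L^{j-1}$ that lie in $W$.

Choose the $h_{a,u}$ so that the forms \eqref{rows} are independent, and let $H_a$ be the span of $h_{a,1}, \dots, h_{a,M}$. Each $H_a$ has dimension $M$, and a point of $H_1 \times \dots \times H_{j-1}$ lies in $W$ only if one of its entries is zero. So $W$ meets this product in codimension $M$. Since $W$ is a cone, all its components contain $0$, and the affine dimension theorem shows that they all have codimension at least $M$.

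Hence $M$ generic linear combinations of the equations of $W$ cut out a variety that contains $W$ and has pure codimension $M$. Its degree is at most $(j-1)^M$, by B\'ezout's theorem. An affine variety over $\overline \F$ of pure dimension $\delta$ and degree $\Delta$ has at most $\Delta q^\delta$ points with coordinates in $\F$ (see \cite{LR}). The proportion above is therefore at most $((d-1)/q)^M$. Finally, $q \ge d+1$ implies $(d-1)/q \le q^{-1/d^2}$, and $d^2 2^{d-1} < 8^d$.
\end{proof}

The second lemma is a version of the differentiation argument of \cite{BDE}, \cite{DK} and \cite{BDLZ}, arranged so that it applies to one new vector at a time.

\begin{lemma} \label{generation}
Let $X_1, \dots, X_k$ have degree $j$ and not be $M$-full on $L$. Then there are a non-trivial linear combination $f$ of the $X_i$, and a linear combination $g$ of degree-$j$ products of proper $L$-derivatives of the $X_i$, such that $f(x) = g(x)$ for every $x \in \F^n$ with $\rho(L + \F x) = \rho(L)$.
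\end{lemma}

\begin{proof}
Write $\rho = \rho(L)$. Choose the $h_{a,u}$, a set of $\rho$ of the forms \eqref{rows}, and $\rho$ vectors of $\overline L$, so that the matrix of values of these forms (the rows) at these vectors (the columns) is invertible. Since the family is not full, we can add a further row, with index $(i^*, u_1^*, \dots, u_{j-1}^*)$ say. Add also a column for the vector $x$, and replace $h_{a,u_a^*}$ by $h_{a,u_a^*} + \epsilon_a x$ throughout, for each $a \in [j-1]$. If $\rho(L+\F x) = \rho$, then the determinant of the enlarged matrix vanishes for all $\epsilon \in \overline \F^{\,j-1}$.

Each term in the coefficient of $\epsilon_1 \cdots \epsilon_{j-1}$ contains $x$ exactly $j$ times. All $j$ occurrences come from one entry only if that entry lies in the last column and in a row with index $(i, u_1^*, \dots, u_{j-1}^*)$ for some $i$. These terms add up to $\sum_i \lambda_i X_i(x)$. The $\lambda_i$ do not depend on $x$, and $\lambda_{i^*} \neq 0$ is the original determinant. Every other term is a constant times a product of proper derivatives in directions from $\overline L$. Expand these directions in a basis of $L$, and apply to all coefficients an $\F$-linear map $\overline \F \to \F$ that sends $\lambda_{i^*}$ to $1$.
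\end{proof}

We can now regularise a family of forms completely, at polynomial cost, on the zero set of forms of half the degree. Regularisation inside an ideal, with polynomial bounds, was introduced by Lampert and Ziegler \cite{LZ}. We need the following explicit statement.

\begin{lemma} \label{local}
Let $\mu \ge 1$, and let $\cx$ be spanned by $N \ge 1$ forms of positive degree at most $\min(d,2\mu+1)$. Then there is a set $Z \subset \F^n$, the common zero set of $(2N)^{O(d^3)}$ forms of positive degree at most $\mu$, with the following property. The space $\cx$ has a basis of forms, some of which vanish on $Z$, while the others have degree greater than $\mu$ and are jointly surjective on $Z$.
\end{lemma}

\begin{proof}
Put $M = 8^dN$ and $K = NM^d$. For a subspace $H$, let $Z(H)$ be the common zero set of all $H$-derivatives of degree at most $\mu$ of forms in $\cx$. Let $\cu(H)$ be the span of the forms in $\cx$ that vanish on $Z(H)$. This space grows with $H$ and has dimension at most $N$. So there is a subspace $H$ of dimension at most $NK$ such that
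\begin{equation} \label{stable}
\cu(H+L) = \cu(H) \quad \text{whenever } \dim L \le K.
\end{equation}
Take $Z = Z(H)$, which is defined by at most $N(NK+1)^d = (2N)^{O(d^3)}$ forms. Extend a basis of $\cu(H)$ consisting of forms to a basis of $\cx$, by adding forms $X_1, \dots, X_k$. These have degree greater than $\mu$, since every form is one of its own derivatives.

We construct a subspace $L \subset Z$, starting from $L=\{0\}$. Suppose that $\dim L \le K$ and that, for some $j$, the $X_i$ of degree $j$ are not $M$-full on $L$. Take $f$ and $g$ from Lemma \ref{generation}. By \eqref{stable} there is $x \in Z(H+L)$ with $f(x) \neq 0$. As $j \le 2\mu+1$, each product in $g$ has a factor of degree at most $\mu$, so $g(x)=0$. Hence replacing $L$ by $L+\F x$ strictly increases $\rho$ for the family of degree $j$.

The new subspace still lies in $Z$. Indeed, let $Q$ be an $H$-derivative of degree at most $\mu$, and let $l \in L$ and $\lambda \in \F$. Then $Q(l+\lambda x) - Q(l)$ is a combination of $(H+L)$-derivatives of degree at most $\mu$ evaluated at $x$, so it is zero.

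The sum of the quantities $\rho(L)$ over the degrees $j$ increases at each step and never exceeds $K$. So $\dim L \le K$ throughout, and the process ends with all the families $M$-full on $L$. By Lemma \ref{bias}, every non-trivial Fourier coefficient of the distribution of $(X_1, \dots, X_k)$ on $L$ has modulus less than $q^{-N} \le q^{-k}$. By Fourier inversion, every value in $\F^k$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
We prove the following halving step. Let $\mu \ge e$ and $N \ge md$. If the components of $P$ lie in an algebra generated by at most $N$ forms of degree at most $\min(d,2\mu+1)$, then they lie in one generated by $(2N)^{O(d^6)}$ forms of degree at most $\mu$.

By a \emph{piece} we mean a homogeneous part, of positive degree, of a component of a translate $x \mapsto P(y+x)$ with $y \in \F^n$.

Fix $y$. The components of $P(y+x)$ lie in the algebra generated by the homogeneous parts of the translated generators. There are at most $dN \le N^2$ of these with positive degree, and we apply Lemma \ref{local} to their span. We obtain a set $Z$, defined by forms $Q_1, \dots, Q_r$ of degree at most $\mu$ with $1 \le r \le (2N)^{O(d^3)}$, such that
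\[ P(y+x) = F(X_1(x), \dots, X_k(x)) \qquad (x \in Z). \]
Here the $X_i$ have degree greater than $\mu$ and are jointly surjective on $Z$. By homogeneity we may take $F$ of weighted degree at most $d$, so that $\deg F \le d/(\mu+1) < t+1$. If $F$ were not constant, then its restriction to some line would give a non-constant curve of degree at most $t$ in the image of $P$. So $P(y+x)$ is constant on $Z$. Since $Z$ is a cone and $q>d$, every piece of this translate vanishes on $Z$.

Let $f$ be such a piece, of degree $j > \mu$. By Warning's second theorem \cite{Warning}, a non-empty common zero set of $r$ polynomials of degree at most $d$ has density at least $q^{-dr}$. Therefore
\[ \E_{\lambda \in \F^r} \, \E_{x \in \F^n} \, \chi\Big(f(x) + \sum_{i=1}^r \lambda_i Q_i(x)\Big) = \E_{x \in \F^n} \, \chi(f(x)) 1_Z(x) \ge q^{-dr}. \]
By Lemma \ref{bias}, the single form $f$ is not $M$-full on $\F^n$ for $M = 8^d dr$. Adding one vector at a time, we find a subspace $L$ of dimension at most $M^d$ such that $\rho(L+\F x) = \rho(L)$ for all $x$. By Lemma \ref{generation}, $f$ is a polynomial in its proper $L$-derivatives. This holds on $\F^n$, and hence formally, since $j<q$.

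Each proper derivative of $f$, of degree $i$ say, is a linear combination of at most $2^d(d+1)$ pieces of degree $i$. Indeed, $\binom{j}{i} f[x, \dots, x, l, \dots, l]$ is the coefficient of $\lambda^{j-i}$ in the part of degree $i$ in $x$ of the relevant component of $P(y+\lambda l+x)$. Interpolation in $\lambda$ expresses it through $d+1$ pieces, and polarisation in $l$ costs a factor of at most $2^d$.

Thus every piece of degree greater than $\mu$ is a polynomial in at most
\[ B = 2^d(d+1)(M^d+1)^d = (2N)^{O(d^5)} \]
pieces of smaller degree. Start with the at most $md$ pieces of $P$ itself, and apply this at most $d$ times in succession. We reach at most $mdB^d = (2N)^{O(d^6)}$ pieces of degree at most $\mu$, which proves the halving step.

Initially the components of $P$ lie in the algebra generated by their at most $md$ homogeneous parts of positive degree. Apply the halving step with $\mu = \max(e, \lfloor d/2^i \rfloor)$ for $i = 1, \dots, \lceil \log_2(t+1) \rceil$. The last value of $\mu$ is $e$, and each application multiplies $\log(2N)$ by $O(d^6)$. This gives the stated bound.
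\end{proof}

\section{Further questions} \label{questions}

Theorem \ref{main} settles the growth in $p$ of the number of polynomials and coordinates needed to express $P$. For the number of products, the theorem reduces the problem to the coefficients of $F$, which are polynomials in $O_d(p)$ variables. When $d \ge 3$ and $t<d$, Example \ref{first example} and Corollary \ref{rank} leave a gap between the exponents $1$ and $d-e$. The smallest open case is the following.

\begin{question}
If a cubic polynomial $P$ is not surjective on $\{0,1\}^n$, is $\rk_{1,\{0,1\}} P = O(p)$?
\end{question}

The quasi-polynomial exponent in Theorem \ref{full} arises because each of the $\lceil \log_2(t+1) \rceil$ halving steps raises the number of generators to a power that depends on $d$.

\begin{question}
Does Theorem \ref{full} hold with the bound $(2m)^{d^{O(1)}}$, uniformly in $t$?
\end{question}

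Finally, our two theorems rely on different kinds of regularisation, and we have not been able to obtain both of their advantages in one statement.

\begin{question}
Does Theorem \ref{main} hold with $C_d = \exp(d^{O(\log d)})$?
\end{question}

\end{document}
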